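\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\textup{d}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\Cap{\textup{Cap}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{L\'evy flights are the optimal strategy for any number of searchers when the length scale is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The L\'evy flight foraging hypothesis holds that random search is most efficient when step lengths follow an inverse square law. Arguments for and against it have mostly compared power laws with one another, and the rigorous optimality results in higher dimensions lose logarithmic factors. In this paper, we optimize over all step length distributions. We consider $N$ searchers which detect targets where they land, in a landscape whose unit of length they do not know, and we measure the distance traveled until the fastest searcher succeeds. We prove a sum rule: the efficiency of any strategy, integrated over all length scales, is at most a constant determined by the Cauchy flight. It follows that a truncated inverse square law has the best worst-case efficiency, with the exact leading constant, as the range of scales grows. Moreover, every asymptotically optimal strategy is inverse square at almost all scales. This holds for every $N$, every dimension, and every periodic target set. If a step of length $\ell$ costs $\ell^{\alpha}$, then the optimum is the $\alpha$-stable flight. We also find the exact asymptotic optimum for searchers which leave a common nest at finite speed to find a small target of unknown size. For planar targets of arbitrary connected shape, we close the polylogarithmic gap left by Guinard and Korman.
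\end{abstract}

\section{Introduction}

How should a group of searchers move if they know neither how large their targets are nor how far apart they lie? A much debated answer is the L\'evy flight foraging hypothesis. It asserts that step lengths $\ell$ should have a density proportional to $\ell^{-2}$, and that natural selection has therefore favored such motion \cite{viswanathan1999}.

The original argument concerns a single forager and revisitable targets. Levernier et al.\ \cite{levernier2020} argued that in dimensions $d\ge2$ the best exponent in that model depends on microscopic details, while others recovered the inverse square law in a particular limit \cite{buldyrev2021,carames2022}. A second line of work studies intermittent search, in which targets are detected only between relocations \cite{benichou2011}. In one dimension, power law relocations were found to be less sensitive to the target density than exponential ones \cite{lomholt2008}. Guinard and Korman \cite{guinard2021} proved that on a two-dimensional torus of side $L$, the inverse square walk finds connected targets of all sizes within a factor $O(\ln^{3}L)$ of the best possible time, and that other exponents do not come within polylogarithmic factors. Stromieri, Natale, and Korman \cite{stromieri2026} recently proved near-optimality in three dimensions. Bounds of this type cannot tell whether some other step distribution is better by a large, even unbounded, factor.

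For a group, success comes at the extreme first hitting time (FHT)
\begin{align*}
T_{N}:=\min\{\tau_{1},\dots,\tau_{N}\},
\end{align*}
where $\tau_{i}$ is the FHT of searcher $i$. Lawley \cite{lawley2021} pointed out that the quantity to be optimized is then $T_{N}$, and determined its large $N$ behavior for every subordinate Brownian motion, but did not solve the optimization problem. Clementi et al.\ \cite{clementi2021} showed, for L\'evy walks on $\mathbb{Z}^{2}$ which detect targets along their steps, that the best exponent depends on $N$ and on the distance to the target.

In this paper, we solve the optimization problem for searchers which detect targets where they land and do not know the scale of their environment. To state the results, let a \emph{strategy} be a measure $\nu$ on $(0,\infty)$ which gives the rate of steps of each length. Directions are uniform, and $v=\int\ell\,\nu(\dd\ell)$ is the mean speed. Fix any periodic open target set in $\R^{d}$, magnify it by a factor $r>0$, and start $N$ searchers at independent uniform positions. The mean distance traveled per searcher until the first success is $v\,\E[T_{N}]$, and so we define the efficiency at scale $r$ by
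\begin{align*}
\eta(\nu,r):=\frac{r}{v\,\E[T_{N}]}.
\end{align*}
We prove that every strategy obeys the sum rule
\begin{align}\label{sum0}
\int_{0}^{\infty}\eta(\nu,r)\,\frac{\dd r}{r}\le\eta_{*},
\end{align}
where $1/\eta_{*}$ is the mean extreme FHT, at scale $r=1$, of the Cauchy flight $\nu(\dd\ell)=\ell^{-2}\dd\ell$. Thus efficiency gained at one scale must be paid for at others. If the searchers know only that $1\le r\le R$, then we prove that
\begin{align}\label{minimax0}
\sup_{\nu}\inf_{1\le r\le R}\eta(\nu,r)\sim\frac{\eta_{*}}{\ln R}\quad\text{as }R\to\infty,
\end{align}
where $f\sim g$ means that $f/g$ tends to one. The optimum is attained by a truncated inverse square law which does not depend on $N$, $d$, or the target set. Conversely, any strategy which attains \eqref{minimax0} is asymptotically inverse square at almost every scale between $1$ and $R$. The power law is therefore a conclusion of the theorem rather than an assumption. Switching between modes of motion, or assigning different strategies to different searchers, does not help.

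The method also applies to the model of \cite{guinard2021,stromieri2026}, in which the domain is fixed, the target size is unknown, and searchers move at unit speed. For example, let $N$ searchers leave a common nest to find a disk of unknown radius $a\in[1,R]$ in a square torus of side $L$. If $NR\ll L$ and $L$ is at most a power of $R$, then a mean search time of
\begin{align*}
(1+o(1))\frac{L^{2}\ln R}{4Na}
\end{align*}
can be achieved for all $a$ simultaneously, and no step distribution achieves a smaller constant than $1/4$. For a single searcher and connected targets of arbitrary shape, we reduce the factor $\ln^{3}L$ of \cite{guinard2021} to $\ln^{2}L$ and prove that no step distribution does better.

The reason for \eqref{sum0} is simple. By the Dirichlet principle, $1/\E[T_{N}]$ is a minimum of linear functions of $\nu$, and is thus concave. Averaging any strategy over all dilations produces the inverse square law, and by concavity averaging can only help. The Dirichlet principle for mean hitting times is classical \cite{aldous,huang2020}, and averaging over a symmetry group to solve a minimax problem is the idea of the Hunt--Stein theorem in statistics \cite{lehmann2005}. The benefit of dividing effort equally among scales is known, up to constant factors, in small-world routing \cite{kleinberg2000} and blind search on the integers \cite{dietzfelbinger2010}. To our knowledge, these ideas have not previously been used to identify an exactly optimal random search. Uniqueness is more delicate. We reduce it, by Wiener's Tauberian theorem, to a unique continuation property of complex powers of the Laplacian.

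Section~\ref{prelim} sets up the model, and section~\ref{general} contains the general results. Section~\ref{examples} treats small targets, finite speed, and common starting points. We end with a discussion of the scope of the results. The appendix contains the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Strategies and L\'evy flights}

Fix a dimension $d\ge1$, and let $\sigma$ be the uniform probability measure on the unit sphere. Let $\mu$ be a measure on $(0,\infty)$ with $\int\min\{1,\ell^{2}\}\,\mu(\dd\ell)<\infty$. A searcher with step measure $\mu$ follows the symmetric pure jump L\'evy process $X$ which jumps by $\ell\theta$ at rate $\mu(\dd\ell)\sigma(\dd\theta)$. Its L\'evy exponent at $\xi\in\R^{d}$ is $\Psi_{\mu}(|\xi|)$, where
\begin{align*}
\Psi_{\mu}(u):=\int_{0}^{\infty}(1-j(\ell u))\,\mu(\dd\ell),\qquad
j(u):=\int\cos(u\theta_{1})\,\sigma(\dd\theta).
\end{align*}
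We have $0\le1-j(u)\le\min\{2,u^{2}\}$. If $d\ge2$, then also $1-j(u)\ge c\min\{1,u^{2}\}$. Here and below, $c$ and $C$ denote positive constants which may change from line to line.

Fix $\alpha\in(0,2)$ and suppose a step of length $\ell$ costs $\ell^{\alpha}$. The main case is $\alpha=1$, where cost is distance. A \emph{strategy} is a measure $\nu$ on $(0,\infty)$ with cost rate
\begin{align*}
v=v(\nu):=\int_{0}^{\infty}\ell^{\alpha}\,\nu(\dd\ell)\in(0,\infty).
\end{align*}
This includes every isotropic random walk and every pure jump subordinate Brownian motion whose cost rate is finite.

The $\alpha$-stable L\'evy flight has step measure $\nu_{*}(\dd\ell):=\ell^{-1-\alpha}\dd\ell$. Its cost rate is infinite, so it must be truncated to give a strategy. Its exponent is $\Psi_{\nu_{*}}(u)=K_{\alpha}u^{\alpha}$, where for complex $z$ with $0<\operatorname{Re}z<2$,
\begin{align}\label{Kz}
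K_{z}:=\int_{0}^{\infty}\frac{1-j(u)}{u^{1+z}}\,\dd u
=\frac{\Gamma(\frac d2)\Gamma(1-\frac z2)}{z2^{z}\,\Gamma(\frac{d+z}{2})}\neq0.
\end{align}

\subsection{Landscapes and efficiency}\label{landscapes}

Let $\T:=\R^{d}/\mathbb{Z}^{d}$, and let $U\subset\T$ be open, nonempty, and not dense. We assume nothing else about $U$. The \emph{landscape of scale $r$} is the torus $r\T$ with target set $rU$. Let $N\ge1$ searchers start at independent uniform positions and move independently with strategy $\nu$. Define
\begin{align*}
\tau_{i}:=\inf\{t\ge0:X_{i}(t)\in rU\},\qquad T_{N}:=\min_{i}\tau_{i}.
\end{align*}
By Wald's identity, the steps made by the group up to and including time $T_{N}$ have mean total cost $Nv\,\E[T_{N}]$. The \emph{efficiency} is
\begin{align*}
\eta(\nu,r):=\frac{r^{\alpha}}{v(\nu)\,\E[T_{N}]}.
\end{align*}
If $r$ were known, then by scaling the least achievable cost would be a constant times $r^{\alpha}$. Hence $\eta(\nu,r)$ is proportional to the performance of $\nu$ relative to the best strategy which knows $r$.

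Write $M(\mu)$ for $\E[T_{N}]$ when $r=1$ and the step measure is $\mu$, and set
\begin{align*}
M_{*}:=M(\nu_{*}),\qquad\eta_{*}:=1/M_{*}.
\end{align*}
Let $\nu^{r}$ be the image of $\nu$ under $\ell\mapsto\ell/r$, multiplied by $r^{\alpha}/v(\nu)$. Rescaling space and time gives
\begin{align}\label{rescale}
\eta(\nu,r)=1/M(\nu^{r}).
\end{align}
For measurable $g\ge0$, the substitution $u=\ell/r$ gives $\int_{0}^{\infty}g(\ell/r)r^{\alpha-1}\dd r=\ell^{\alpha}\int g\,\dd\nu_{*}$. Integrating against $\nu(\dd\ell)/v(\nu)$ shows that every strategy satisfies
\begin{align}\label{average}
\int_{0}^{\infty}\nu^{r}\,\frac{\dd r}{r}=\nu_{*}.
\end{align}

\subsection{Dirichlet forms}

The positions of the $N$ searchers form a symmetric L\'evy process on $\T^{N}$, and $T_{N}$ is its hitting time of the open set $U_{N}:=\{x:x_{i}\in U\text{ for some }i\}$. In terms of Fourier coefficients of real functions, its Dirichlet form is
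\begin{align*}
\cE_{\mu}(f,g):=\sum_{k\in(\mathbb{Z}^{d})^{N}}\sum_{i=1}^{N}\Psi_{\mu}(2\pi|k_{i}|)\hat f(k)\overline{\hat g(k)},
\qquad\cE_{\mu}(f):=\cE_{\mu}(f,f)\in[0,\infty].
\end{align*}
This is linear in $\mu$. We write $\cE_{*}:=\cE_{\nu_{*}}$ and
\begin{align*}
\cA:=\{f\in L^{2}(\T^{N}):f=0\text{ a.e.\ on }U_{N}\},\qquad
\cF:=\{f\in\cA:\cE_{*}(f)<\infty\}.
\end{align*}
Integrals $\int f$, inner products, and $L^{2}$ norms on a torus are taken with respect to the uniform probability measure.

\section{General analysis}\label{general}

\subsection{Two propositions}

The first proposition is the classical Dirichlet principle \cite{aldous,huang2020}. We include a proof which covers arbitrary open targets.

\begin{proposition}\label{dirichlet}
For every step measure $\mu$,
\begin{align}\label{dp}
M(\mu)=\sup_{f\in\cA}\Big\{2\int f-\cE_{\mu}(f)\Big\},\qquad
\frac{1}{M(\mu)}=\inf\Big\{\cE_{\mu}(f):f\in\cA,\ \int f=1\Big\}.
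\end{align}
Furthermore, $M_{*}\in(0,\infty)$. The mean extreme FHT $f_{*}(x)$ of $N$ stable flights started from $x\in\T^{N}$ belongs to $\cF$ and satisfies
\begin{align}\label{el}
\cE_{*}(f_{*},\varphi)=\int\varphi\quad\text{for all }\varphi\in\cF.
\end{align}
In particular, $\cE_{*}(f_{*})=\int f_{*}=M_{*}$.
\end{proposition}

The second proposition shows that composite walks and heterogeneous groups are no better than the strategies of section~\ref{prelim}. By scaling it suffices to take $r=1$.

\begin{proposition}\label{switch}
Let $Z$ be a stationary Markov chain on a finite set, with law $\pi$, independent of the starting positions. Suppose that while $Z=\zeta$, the searchers move independently with finite step measures $\nu_{\zeta,1},\dots,\nu_{\zeta,N}$. Then
\begin{align*}
\E[T_{N}]\ge M(\bar\nu),\quad\text{where }\bar\nu:=\frac1N\sum_{i=1}^{N}\sum_{\zeta}\pi_{\zeta}\nu_{\zeta,i}.
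\end{align*}
\end{proposition}

Note that $\bar\nu$ has the same long-run cost rate per searcher as the switching group, and that it does not depend on the landscape.

\subsection{Optimal strategies}

\begin{theorem}\label{main}
Let $d\ge1$, $N\ge1$, and $\alpha\in(0,2)$, and let $U$ be as in section~\ref{landscapes}.

\textup{(a) Sum rule.} Every strategy $\nu$ satisfies
\begin{align}\label{sum}
\int_{0}^{\infty}\eta(\nu,r)\,\frac{\dd r}{r}\le\eta_{*}.
\end{align}

\textup{(b) Optimality.} Let $\nu_{R}(\dd\ell):=\ell^{-1-\alpha}\dd\ell$ on $[1/\ln R,\,R\ln R]$. As $R\to\infty$,
\begin{align*}
\sup_{\nu}\inf_{1\le r\le R}\eta(\nu,r)\sim\inf_{1\le r\le R}\eta(\nu_{R},r)\sim\frac{\eta_{*}}{\ln R}.
\end{align*}

\textup{(c) Uniqueness.} Suppose $R_{n}\to\infty$ and the strategies $\nu_{n}$ satisfy
\begin{align*}
\inf_{1\le r\le R_{n}}\eta(\nu_{n},r)\sim\frac{\eta_{*}}{\ln R_{n}}.
\end{align*}
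Let $P_{n}(\dd\ell):=\ell^{\alpha}\nu_{n}(\dd\ell)/v(\nu_{n})$ be the share of the cost spent on steps of length $\ell$. Then for all $0<b_{1}<b_{2}$,
\begin{align}\label{unique}
\frac{1}{\ln R_{n}}\int_{1}^{R_{n}}\Big|(\ln R_{n})P_{n}([b_{1}r,b_{2}r])-\ln\frac{b_{2}}{b_{1}}\Big|\,\frac{\dd r}{r}\to0.
\end{align}
\end{theorem}

We make four comments. First, \eqref{unique} says that near all but a vanishing fraction of the scales in $[1,R_{n}]$, measured logarithmically, $\nu_{n}$ is asymptotic to $\ell^{-1-\alpha}\dd\ell$ times the constant $v(\nu_{n})/\ln R_{n}$. The ratio $b_{2}/b_{1}$ may be arbitrarily close to one, so this is much more than a statement about the exponent. For instance, the walk which takes steps of length $2^{k}$ at rate $2^{-k\alpha}$, for $1\le2^{k}\le R$, has the right exponent but is not asymptotically optimal in any landscape.

Second, only the constant $\eta_{*}$ depends on $N$, $d$, and $U$. The same strategy $\nu_{R}$ is thus optimal for every group size and, for example, for every realization of Poisson distributed balls in a periodic box. The balls need not be sparse.

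Third, each L\'evy flight with $\alpha\in(0,2)$ is the solution of an optimization problem. Comparisons between stable flights of different indices depend on how they are normalized against each other (see \cite{gomez2023}). Here the cost function supplies the normalization and determines the index.

Finally, \eqref{sum} remains true if all searchers leave from one uniformly distributed point. Indeed, Jensen's inequality gives
\begin{align}\label{jensen}
\int\P_{x}(\tau>t)^{N}\,\dd x\ge\Big(\int\P_{x}(\tau>t)\,\dd x\Big)^{N},
\end{align}
so a common start can only increase $\E[T_{N}]$.

\section{Examples}\label{examples}

We take $\alpha=1$ in this section.

\subsection{A small target of unknown size}\label{small}

Let $d\ge2$, and consider the following $N$-searcher version of the model in \cite{guinard2021,stromieri2026}. The domain is the torus $L\T$, and the searchers leave a common, uniformly distributed nest. Each takes independent steps with uniform directions and with lengths drawn from a probability measure $p$ on $(0,\infty)$, whose mean may be infinite. The searchers \emph{travel at unit speed} and detect the target only at the endpoints of steps. Let $\cT_{N}$ be the time of the first detection.

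The target is $aV$, where $V\subset\R^{d}$ is a fixed nonempty bounded open set and $a\in[1,R]$ is unknown. For functions on $\R^{d}$, define
\begin{align*}
J(\varphi):=\int K_{1}|\xi|\,|\hat\varphi(\xi)|^{2}\,\frac{\dd\xi}{(2\pi)^{d}},\qquad
I(\beta):=\int\frac{|\hat\beta(\xi)|^{2}}{K_{1}|\xi|}\,\frac{\dd\xi}{(2\pi)^{d}}.
\end{align*}
The Riesz capacity of $V$ has the two classical descriptions \cite{landkof1972}
\begin{align}\label{cap}
\Cap(V)=\inf_{\varphi}J(\varphi)=1/\inf_{\beta}I(\beta)\in(0,\infty).
\end{align}
Here $\varphi$ ranges over compactly supported functions with $0\le\varphi\le1$ and $\varphi=1$ on $V$, and $\beta$ ranges over smooth probability densities with compact support in $V$. The unit ball has capacity $4$ if $d=2$ and $\pi^{3}/4$ if $d=3$.

\begin{theorem}\label{walk}
Let $R\to\infty$, and let $L$ and $N\ge1$ depend on $R$ in such a way that $\ln L=O(\ln R)$ and $N(R/L)^{d-1}\to0$. Then
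\begin{align}\label{walkeq}
\inf_{p}\sup_{1\le a\le R}\frac{Na^{d-1}}{L^{d}}\,\E[\cT_{N}]\sim\frac{\ln R}{\Cap(V)}.
\end{align}
If $\ln L\sim\ln R$, then the infimum is asymptotically attained, for every $V$, by $p(\dd\ell)\propto\ell^{-2}\dd\ell$ on $[1/m,2\sqrt{d}L]$, where $m:=\min\{\ln R,L/R\}$.
\end{theorem}

The number of searchers may grow like a power of $L$. When $\ln L\not\sim\ln R$, the strategy used in the proof is again inverse square, but gives a smaller weight to steps much longer than $R$.

\subsection{Planar targets of arbitrary shape}

Now let $d=2$ and $N=1$ in the model of section~\ref{small}. Following \cite{guinard2021}, let the target be the set of points at distance less than $1$ from an arbitrary compact connected set $\Gamma\subset\R^{2}$ of diameter $D\in[1,L/2]$. Guinard and Korman showed that the inverse square walk needs mean time $O(L^{2}\ln^{3}L/D)$, against a general lower bound of order $L^{2}/D$. For random walks, the correct power of the logarithm is two.

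\begin{theorem}\label{shape}
There are absolute constants $c,C>0$ such that for $L\ge100$,
\begin{align*}
c\ln^{2}L\le\inf_{p}\sup_{\Gamma}\frac{D}{L^{2}}\,\E[\cT_{1}]\le C\ln^{2}L.
\end{align*}
The upper bound is attained by $p(\dd\ell)\propto\ell^{-2}\dd\ell$ on $[1,L/2]$.
\end{theorem}

\subsection{Very many searchers}

Suppose the searchers follow a pure jump subordinate Brownian motion in $\R^{d}$ with mean speed $v<\infty$ and start at the origin. Let the target be $rU$, where $U\subset\R^{d}$ is now the closure of a nonempty open set and $0\notin U$. By Theorem~3 of \cite{lawley2021}, $N\rho(r)T_{N}$ converges in distribution to a unit exponential as $N\to\infty$, where $\rho(r)$ is the rate of jumps from the origin into $rU$. Since this rate is linear in $\nu$, \eqref{average} gives
\begin{align*}
\int_{0}^{\infty}\frac{r\rho(r)}{v}\,\frac{\dd r}{r}=\rho_{*},
\end{align*}
where $\rho_{*}$ is the rate at which the Cauchy flight jumps from the origin into $U$. In the limit studied in \cite{lawley2021}, the sum rule therefore holds with equality.

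\section{Discussion}

We have shown that the inverse square law is the solution of an optimization problem posed over all step distributions, for any number of searchers. Three ingredients produce it: targets are detected at the ends of steps, cost is proportional to distance, and the scale of the environment is uncertain. This is compatible with the objection in \cite{levernier2020} that the best exponent in a \emph{given} environment depends on details. Theorem~\ref{main} concerns one strategy used across many environments, and in that problem the details affect only the constant $\eta_{*}$. Nor is there a conflict with \cite{clementi2021}, where the search ends while the group is still spreading out from its source. In Theorem~\ref{walk}, the searchers have time to spread over the whole domain.

The results have limits. They do not address the model of \cite{viswanathan1999}, in which targets are detected along steps. They do not cover searchers which remember their heading, or which change their behavior according to the time since the search began. For $N>1$, Theorem~\ref{main} measures the total cost of L\'evy flights, and we treat elapsed time at finite speed only in the setting of Theorem~\ref{walk}. Uniqueness is proved in the setting of Theorem~\ref{main} only. Finally, while the sum rule holds without any limit, optimality is asymptotic in $\ln R$. It would be useful to know the exact optimizer when the range of scales is moderate.

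\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{dirichlet}]
Let $Y$ be the joint position of the searchers. By the Feynman--Kac formula, the semigroup of the form $\cE_{\mu}(f)+\kappa\int1_{U_{N}}f^{2}$ is
\begin{align*}
f\mapsto\E_{x}\Big[f(Y(t))\exp\Big(-\kappa\int_{0}^{t}1_{U_{N}}(Y(s))\,\dd s\Big)\Big].
\end{align*}
Since $U_{N}$ is open and $Y$ is right continuous, the exponential decreases to $1_{T_{N}\ge t}$ as $\kappa\to\infty$. The forms increase to the restriction of $\cE_{\mu}$ to $\cA$. Let $A$ be the self-adjoint operator of this restricted form, acting on the $L^{2}$ closure of its domain, and let $\Pi$ be the orthogonal projection onto that closure. By the monotone convergence theorem for closed forms \cite{simon1978}, the semigroups converge strongly to $e^{-tA}\Pi$. Hence
\begin{align}\label{killed}
\E_{x}[f(Y(t))1_{T_{N}\ge t}]=(e^{-tA}\Pi f)(x)\quad\text{for a.e.\ }x.
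\end{align}
Thus $M(\mu)=\int_{0}^{\infty}\langle1,e^{-tA}\Pi1\rangle\,\dd t$. By the spectral theorem, this equals the supremum in \eqref{dp}, whether or not it is finite. Optimizing over multiples of $f$ gives the second formula. Since $U$ is not dense, $\cA$ contains smooth functions with positive integral, so $M(\mu)>0$.

For $f\in\cA$, we have $(\int f)^{2}\le(1-|U_{N}|)\|f\|_{2}^{2}$ and $\|f\|_{2}^{2}\le(\int f)^{2}+C\cE_{*}(f)$. Therefore $\|f\|_{2}^{2}\le C\cE_{*}(f)$. So if $\mu=\nu_{*}$, then $A$ has a bounded inverse and $f_{*}=A^{-1}\Pi1$, which gives \eqref{el}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{switch}]
Let $Q$ be the generator of $Z$. Let $\mathcal{L}_{\zeta}$ and $\cE^{\zeta}$ be the generator and form of the positions while $Z=\zeta$. All of these are bounded. For $q>0$, the bounded function $h(x,\zeta):=\E_{x,\zeta}\int_{0}^{T_{N}}e^{-qt}\dd t$ vanishes for $x\in U_{N}$ and solves $(q-\mathcal{L}_{\zeta}-Q)h=1$ elsewhere. In this proof, integrals are with respect to the product of the uniform measure and $\pi$. Define the nonnegative symmetric form
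\begin{align*}
B(f,g):=q\langle f,g\rangle+\sum_{\zeta}\pi_{\zeta}\cE^{\zeta}(f(\cdot,\zeta),g(\cdot,\zeta)).
\end{align*}
Stationarity gives $\langle h,Qh\rangle\le0$, so multiplying the equation by $h$ yields $B(h,h)\le\int h$. If $f\in\cA$ does not depend on $\zeta$, then $\langle f,Qh\rangle=0$, so multiplying by $f$ yields $B(h,f)=\int f$. Therefore
\begin{align*}
\E[T_{N}]\ge\int h\ge B(h,h)\ge2B(h,f)-B(f,f)=2\int f-B(f,f).
\end{align*}
If $f$ is symmetric in $x_{1},\dots,x_{N}$, then $B(f,f)=q\|f\|_{2}^{2}+\cE_{\bar\nu}(f)$. By convexity of $\cE_{\bar\nu}$, the supremum in \eqref{dp} may be restricted to symmetric $f$. Let $q\to0$ and take this supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
Using $f_{*}/M_{*}$ as a test function in \eqref{dp} and recalling \eqref{rescale}, we get $\eta(\nu,r)\le\cE_{\nu^{r}}(f_{*})/M_{*}^{2}$. Since $\cE_{\mu}$ is linear in $\mu$, \eqref{average} gives
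\begin{align*}
\int_{0}^{\infty}\eta(\nu,r)\,\frac{\dd r}{r}\le\frac{\cE_{*}(f_{*})}{M_{*}^{2}}=\eta_{*}.
\end{align*}
This proves (a), and shows that $\inf_{1\le r\le R}\eta(\nu,r)\le\eta_{*}/\ln R$ for every $\nu$.

Let $\mu_{m}$ be the restriction of $\nu_{*}$ to $[1/m,m]$, and take $m=\ln R$. Then $v(\nu_{R})=\ln R+2\ln m\sim\ln R$, and $(\nu_{R})^{r}\ge\mu_{m}/v(\nu_{R})$ for all $r\in[1,R]$. By \eqref{dp},
\begin{align*}
\inf_{1\le r\le R}\eta(\nu_{R},r)\ge\frac{1}{v(\nu_{R})M(\mu_{m})}.
\end{align*}
Also by \eqref{dp}, $1/M(\mu_{m})$ increases with $m$ to a limit which is at most $\eta_{*}$. It remains to show that the limit is at least $\eta_{*}$.

Choose $f_{m}\in\cA$ with $\int f_{m}=1$ and $\cE_{\mu_{m}}(f_{m})\le1/M(\mu_{m})+1/m$. The function $\Psi_{\mu_{2}}$ is continuous and positive on $(0,\infty)$ and has a positive limit at infinity. Hence $\Psi_{\mu_{m}}\ge c$ on $[2\pi,\infty)$ for $m\ge2$, and $f_{m}$ is bounded in $L^{2}$. Along a subsequence, $f_{m}$ converges weakly to some $f\in\cA$ with $\int f=1$. Each Fourier coefficient converges and $\Psi_{\mu_{m}}\to\Psi_{\nu_{*}}$ pointwise, so Fatou's lemma gives $\eta_{*}\le\cE_{*}(f)\le\lim1/M(\mu_{m})$.
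\end{proof}

Part (c) requires two lemmas. For $z=\alpha+is$ with $s\in\R$ and for $f,\varphi\in\cF$, define
\begin{align*}
A_{z}(f,\varphi):=\sum_{k}\sum_{i=1}^{N}(2\pi|k_{i}|)^{z}\hat f(k)\overline{\hat\varphi(k)},
\end{align*}
where $0^{z}:=0$. When $N=1$, we write $a_{z}$, $\cF_{1}$, and $h$ in place of $A_{z}$, $\cF$, and $f_{*}$. The proof of the first lemma adapts a heat semigroup argument used for fractional Calder\'on problems \cite{fgku2021}.

\begin{lemma}\label{one}
For each $s\in\R$ there is $\varphi\in\cF_{1}$ with $a_{z}(h,\varphi)\neq0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{one}]
If $s=0$, take $\varphi=h$. Let $s\neq0$ and suppose $a_{z}(h,\cdot)=0$ on $\cF_{1}$. Let $O$ be an open ball disjoint from $U$. By \eqref{el}, the distribution $g:=1-K_{\alpha}(-\Delta)^{\alpha/2}h$ vanishes on $O$. Fix $\varphi\in C_{c}^{\infty}(O)$ with $\int\varphi=1$. Set $\omega_{k}:=4\pi^{2}|k|^{2}$ and $b_{k}:=\hat g(k)\overline{\hat\varphi(k)}$. The sequence $b_{k}$ decays rapidly, and $b_{0}=1$. Since $(-\Delta)^{m}\varphi\in\cF_{1}$, our supposition gives
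\begin{align}\label{moments}
\sum_{k\neq0}b_{k}\omega_{k}^{m+is/2}=0\quad\text{for }m=0,1,2,\dots.
\end{align}

Let $H(t):=\langle g,e^{t\Delta}\varphi\rangle=\sum_{k}b_{k}e^{-\omega_{k}t}$. Then $H(0)=0$, $H(\infty)=1$, and $H'$ decays exponentially at infinity. Moreover, $g$ has finite order and its support is at a positive distance from that of $\varphi$. Gaussian bounds on the derivatives of the heat kernel thus give $H'(t)=O(e^{-c/t})$ as $t\to0$. For $\operatorname{Re}w>-1$, integrating term by term gives
\begin{align*}
\int_{0}^{\infty}t^{w}H'(t)\,\dd t=-\Gamma(w+1)\sum_{k\neq0}b_{k}\omega_{k}^{-w}.
\end{align*}
The integral and the sum are both entire in $w$, so this identity holds for all nonreal $w$. Taking $w=-m-is/2$ and using \eqref{moments}, we see that every derivative at $y=0$ of
\begin{align*}
y\mapsto\int_{0}^{\infty}e^{iy/t}\,t^{-is/2}H'(t)\,\dd t
\end{align*}
is zero. This function is analytic in the strip $|\operatorname{Im}y|<c$, so it vanishes identically. After the substitution $u=1/t$, uniqueness of Fourier transforms gives $H'\equiv0$. This contradicts $H(0)\neq H(\infty)$.
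\end{proof}

\begin{lemma}\label{many}
For each $N\ge1$ and $s\in\R$ there is $\varphi\in\cF$ with $A_{z}(f_{*},\varphi)\neq0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{many}]
Let $N\ge2$ and suppose $A_{z}(f_{*},\cdot)=0$ on $\cF$. Give $\cF_{1}$ the Hilbert norm $\|\varphi\|:=\cE_{*}(\varphi)^{1/2}$. Let $a$ be either the real or the imaginary part of $a_{z}$. Pairing the terms $k$ and $-k$ shows that $a$ is a real, symmetric, bounded bilinear form on $\cF_{1}$. We will show that $a(h,\cdot)=0$ for both choices, which contradicts Lemma~\ref{one}.

The space $\cF_{1}$ embeds compactly in $L^{2}(\T)$. Hence the operator in \eqref{killed} for one stable flight has $L^{2}$-orthonormal eigenfunctions $\psi_{m}$, with eigenvalues $0<\lambda_{1}\le\lambda_{2}\le\cdots$, which form an orthogonal basis of $\cF_{1}$. With $c_{m}:=\int\psi_{m}$, the survival probability $u_{t}(x):=\P_{x}(\tau\ge t)$ satisfies
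\begin{align*}
u_{t}=\sum_{m}c_{m}e^{-\lambda_{m}t}\psi_{m},\qquad
\langle u_{t},u_{t'}\rangle=S(t+t'),\qquad
S(t):=\sum_{m}c_{m}^{2}e^{-\lambda_{m}t}\le1.
\end{align*}
Let $u_{t}^{n}$ be the sum of the first $n$ terms of $u_{t}$. We have $\int_{0}^{\infty}\|u_{t}\|^{2}\dd t\le1/2$, and $\|u_{t}\|$ decays exponentially. Also $\|u_{t}^{n}\|\le\|u_{t}\|$, and $u^{n}\to u$ in $L^{2}((0,\infty);\cF_{1})$. By independence, $f_{*}=\int_{0}^{\infty}u_{t}^{\otimes N}\dd t$, and this integral converges in $\cF$.

Set $g_{m}(t):=a(u_{t},\psi_{m})$, which is in $L^{1}\cap L^{2}(0,\infty)$. Taking the test function $\psi_{m}\otimes u_{t'}^{\otimes(N-1)}$ in our supposition gives
\begin{align*}
\int_{0}^{\infty}\Big[g_{m}(t)S(t+t')^{N-1}+(N-1)c_{m}e^{-\lambda_{m}t}a(u_{t},u_{t'})S(t+t')^{N-2}\Big]\dd t=0.
\end{align*}
Multiply by $g_{m}(t')$, integrate over $t'$, and sum over $m\le n$ to obtain
\begin{align}\label{squares}
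\begin{split}
&\sum_{m\le n}\iint g_{m}(t)g_{m}(t')S(t+t')^{N-1}\,\dd t\,\dd t'\\
&\qquad+(N-1)\iint a(u_{t},u_{t'})\,a(u_{t}^{n},u_{t'})S(t+t')^{N-2}\,\dd t\,\dd t'=0.
\end{split}
\end{align}
The last integrand is bounded by $C\|u_{t}\|^{2}\|u_{t'}\|^{2}$. As $n\to\infty$, the last integral therefore converges to $\iint a(u_{t},u_{t'})^{2}S(t+t')^{N-2}\,\dd t\,\dd t'\ge0$. Expanding $S^{N-1}$ shows that the $m$th term of the sum in \eqref{squares} equals
\begin{align*}
\sum_{l_{1},\dots,l_{N-1}}c_{l_{1}}^{2}\cdots c_{l_{N-1}}^{2}\Big(\int_{0}^{\infty}g_{m}(t)e^{-(\lambda_{l_{1}}+\dots+\lambda_{l_{N-1}})t}\,\dd t\Big)^{2}\ge0.
\end{align*}
Hence all of these terms are zero.

Fix $l_{0}$ with $c_{l_{0}}\neq0$ and let $\gamma:=(N-2)\lambda_{l_{0}}$. We have shown that $g_{m}(t)e^{-\gamma t}$ is orthogonal in $L^{2}(0,\infty)$ to $c_{l}e^{-\lambda_{l}t}$ for every $l$. But $g_{m}(t)=\sum_{l}a(\psi_{l},\psi_{m})c_{l}e^{-\lambda_{l}t}$, with convergence in $L^{2}(0,\infty)$. Therefore $\int g_{m}^{2}e^{-\gamma t}\dd t=0$, and so $a(h,\psi_{m})=\int g_{m}\,\dd t=0$ for every $m$. Thus $a(h,\cdot)=0$.
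\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Write $W:=\ln R_{n}$ and $\chi:=1_{[0,W]}$. For $y\in\R$, let $\mu_{y}:=W(\nu_{n})^{r}$ with $r=e^{y}$. By \eqref{average}, $\int\mu_{y}\,\dd y=W\nu_{*}$. By hypothesis and \eqref{rescale}, there are positive $\delta_{n}\to0$ such that $M(\mu_{y})\le M_{*}+\delta_{n}$ for $y\in[0,W]$. Hence \eqref{dp} gives
\begin{align}\label{near}
\cE_{\mu_{y}}(f)\ge\chi(y)\Big(2\int f-M_{*}-\delta_{n}\Big)\quad\text{for all }y\in\R,\ f\in\cA.
\end{align}

For complex-valued $w\in L^{1}(\R)$, define
\begin{align*}
w[y]&:=\int\ell^{\alpha}w(\ln\ell)\,\mu_{y}(\dd\ell)=W\int w(\ln\ell-y)\,P_{n}(\dd\ell),\\
D_{n}(w)&:=\frac1W\int_{\R}\Big|w[y]-\chi(y)\int_{\R}w\Big|\,\dd y.
\end{align*}
Each $D_{n}$ is a seminorm bounded by $2\|w\|_{1}$. Translating $w$ by $x$ changes $D_{n}(w)$ by at most $2|x|\|w\|_{1}/W$. Therefore $\mathcal{K}:=\{w:D_{n}(w)\to0\}$ is a closed, translation invariant subspace of $L^{1}(\R)$. The claim \eqref{unique} follows if $\mathcal{K}$ contains the indicator of $[\ln b_{1},\ln b_{2}]$. Wiener's theorem \cite[Chapter 9]{rudin1991} states that a closed, translation invariant subspace of $L^{1}(\R)$ is all of $L^{1}(\R)$ if the Fourier transforms of its elements have no common zero. We verify this condition.

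Let $\cE^{(\ell)}$ denote the form $\cE_{\mu}$ when $\mu$ is the unit mass at $\ell$. For $\varphi\in\cF$, define
\begin{align*}
w_{\varphi}(x):=e^{-\alpha x}\cE^{(e^{x})}(f_{*},\varphi).
\end{align*}
By the Cauchy--Schwarz inequality, $\|w_{\varphi}\|_{1}^{2}\le\cE_{*}(f_{*})\cE_{*}(\varphi)<\infty$. By linearity and \eqref{el}, we have $w_{\varphi}[y]=\cE_{\mu_{y}}(f_{*},\varphi)$ for a.e.\ $y$, and $\int_{\R}w_{\varphi}=\int\varphi$. Taking $f=f_{*}\pm\eps\varphi$ in \eqref{near} gives
\begin{align*}
2\eps\Big|w_{\varphi}[y]-\chi(y)\int\varphi\Big|\le\cE_{\mu_{y}}(f_{*})-\chi(y)(M_{*}-\delta_{n})+\eps^{2}\cE_{\mu_{y}}(\varphi).
\end{align*}
Integrating over $y\in\R$ and using $\cE_{*}(f_{*})=M_{*}$, we obtain
\begin{align*}
2\eps D_{n}(w_{\varphi})\le\delta_{n}+\eps^{2}\cE_{*}(\varphi).
\end{align*}
The choice $\eps=\delta_{n}^{1/2}$ shows that $w_{\varphi}\in\mathcal{K}$. Finally, with $z=\alpha+is$, Fubini's theorem and \eqref{Kz} give
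\begin{align*}
\int_{\R}e^{-isx}w_{\varphi}(x)\,\dd x=\int_{0}^{\infty}\cE^{(\ell)}(f_{*},\varphi)\,\frac{\dd\ell}{\ell^{1+z}}=K_{z}A_{z}(f_{*},\varphi).
\end{align*}
By \eqref{Kz} and Lemma~\ref{many}, for each $s$ this is nonzero for some $\varphi$.
\end{proof}

In the remaining proofs we work on $L\T$, where the frequencies are $\xi_{k}:=2\pi k/L$. The symbols $\cE_{\nu}$ and $\tau$ now refer to a single searcher. If $\nu$ is a finite multiple of $p$, then the flight with step measure $\nu$ visits the same sequence of points as the unit speed walk. Let $\mathcal{D}(t)$ be the total length of the steps of the flight up to and including time $t$. The walk then detects the target at time $\mathcal{D}(\tau)$.

\begin{lemma}\label{thomson}
Let $\beta$ be a bounded probability density on $\R^{d}$ which vanishes outside the target, and set $G:=\sum_{k\neq0}|\hat\beta(\xi_{k})|^{2}/\Psi_{\nu}(|\xi_{k}|)$. For a uniform starting point,
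\begin{align*}
\E[\tau]\le G,\qquad\P(\tau\ge t)\le e^{-\lambda t},\quad\text{where }\frac1\lambda:=G+\sup_{k\neq0}\frac{1}{\Psi_{\nu}(|\xi_{k}|)}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{thomson}]
If $f$ vanishes on the target, then $\sum_{k}\hat f(k)\overline{\hat\beta(\xi_{k})}=0$. Since $\hat\beta(0)=1$, the Cauchy--Schwarz inequality gives $(\int f)^{2}\le G\,\cE_{\nu}(f)$. Adding the other Fourier modes gives $\lambda\|f\|_{2}^{2}\le\cE_{\nu}(f)$. The two claims now follow from \eqref{dp} and \eqref{killed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{walk}]
The hypotheses imply that $L/R\to\infty$ and $\ln N=O(\ln R)$. All estimates below are uniform in $a\in[1,R]$, and those in the lower bound are also uniform in $p$.

\emph{Lower bound.} Fix $\eps\in(0,1)$ and a function $\varphi$ as in \eqref{cap} with $J:=J(\varphi)<\infty$. Let
\begin{align*}
q(\ell):=\iint\varphi(x)\big(\varphi(x)-\varphi(x+\ell\theta)\big)\,\dd x\,\sigma(\dd\theta),\qquad
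B:=\frac1J\int_{\R^{d}}\varphi^{2}\,\dd x.
\end{align*}
Then $0\le q\le BJ$ and $\int_{0}^{\infty}q(\ell)\ell^{-2}\dd\ell=J$. Hence $\int_{1}^{R}q(\ell/a)\,\dd a\le J\min\{\ell,BR\}$. Given $p$, let $\nu$ be the multiple of $p$ for which $\int\min\{\ell,BR\}\,\nu(\dd\ell)=1$. Integrating the last inequality against $\nu$ shows that there is $a\in[1,R]$ with
\begin{align*}
a\int q(\ell/a)\,\nu(\dd\ell)\le\frac{J}{\ln R}.
\end{align*}
Fix this $a$. For large $R$ the support of $\varphi(\cdot/a)$ fits in the torus, and $f:=1-\varphi(\cdot/a)$ vanishes on the target. Since $\varphi\ge0$, steps which wrap around the torus can only decrease the energy of $f$. Therefore
\begin{align*}
\cE_{\nu}(f)\le\Lambda:=\frac{Ja^{d-1}}{L^{d}\ln R},\qquad
1\ge\|f\|_{2}^{2}\ge1-C(R/L)^{d}=1-o(1/N).
\end{align*}
As $0\le f\le1$, \eqref{killed} and Jensen's inequality for the spectral measure of $f$ give, for a uniform starting point,
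\begin{align*}
\P(\tau\ge t)\ge\langle f,e^{-tA}f\rangle\ge\|f\|_{2}^{2}\exp\big(-t\Lambda/\|f\|_{2}^{2}\big).
\end{align*}
Truncating the step lengths at $BR$ and applying a Chernoff bound gives
\begin{align*}
\P(\mathcal{D}(t)\le(1-\eps)t)\le\exp\big(-\eps^{2}t/(2BR)\big).
\end{align*}
Take $t=s/(N\Lambda)$ with $s>0$ fixed. Then $t/R\ge s(L/R)^{d}\ln R/(NJ)\gg\ln R$, so the last probability is $o(1/N)$. Since $\mathcal{D}(\tau)\ge\mathcal{D}(t)$ when $\tau\ge t$, we obtain
\begin{align*}
\P(\mathcal{D}(\tau)>(1-\eps)t)\ge1-\frac{s+o(1)}{N}
\quad\text{if }N\to\infty,
\end{align*}
and in all cases $\P(\mathcal{D}(\tau)>(1-\eps)t)\ge e^{-s/N}-o(1/N)$. The searchers are independent given the nest, so Jensen's inequality as in \eqref{jensen} yields
\begin{align*}
\P\big(N\Lambda\cT_{N}>(1-\eps)s\big)\ge e^{-s}-o(1).
\end{align*}
Integrating over $s$ with Fatou's lemma gives $N\Lambda\,\E[\cT_{N}]\ge1-\eps-o(1)$. Letting $\eps\to0$ and $J\to\Cap(V)$ proves the lower bound in \eqref{walkeq}.

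\emph{Upper bound.} Fix $\eps\in(0,1]$ and a density $\beta$ as in \eqref{cap}. Constants may now depend on both. Let $m:=\min\{\ln R,L/R\}\to\infty$ and $\bar\ell:=2\sqrt dL$, and let $p$ be proportional to
\begin{align*}
\nu(\dd\ell):=\big(1_{[1/m,\,mR]}(\ell)+\eps1_{(mR,\,\bar\ell]}(\ell)\big)\,\ell^{-2}\dd\ell.
\end{align*}
Then $v=\ln R+\eps\ln(L/R)+o(\ln R)$. Considering steps of length in $[1/u,2/u]$ if $u\le1$, and in $[1,2]$ if $u>1$, we see that
\begin{align}\label{psilow}
\Psi_{\nu}(u)\ge c\min\{u,1\}\quad\text{for }u\ge2\pi/L.
\end{align}
Hence $a\Psi_{\nu}(u/a)\ge c\min\{u,1\}$ for $u\ge2\pi a/L$. After dividing lengths by $a$, the measure $a\nu$ is at most $\nu_{*}$ and agrees with it on $[1/m,m]$. Therefore
\begin{align*}
|a\Psi_{\nu}(u/a)-K_{1}u|\le(u^{2}+2)/m.
\end{align*}
Apply Lemma~\ref{thomson} to the density $a^{-d}\beta(\cdot/a)$. Then
\begin{align*}
\frac{a^{d-1}}{L^{d}}G=\Big(\frac aL\Big)^{d}\sum_{k\neq0}\frac{|\hat\beta(a\xi_{k})|^{2}}{a\Psi_{\nu}(|\xi_{k}|)}\to I(\beta).
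\end{align*}
Indeed, this is a Riemann sum with mesh $2\pi a/L\to0$. Its terms are dominated by a rapidly decaying function of $\xi$ divided by $\min\{|\xi|,1\}$, which is integrable since $d\ge2$. By \eqref{psilow}, $\sup_{k\neq0}1/\Psi_{\nu}(|\xi_{k}|)\le CL=o(G)$. Thus
\begin{align*}
1/\lambda\sim I(\beta)L^{d}/a^{d-1},\qquad N\lambda L\to0.
\end{align*}

The jump measure has density at least $cL^{-d-1}$ on the cube $[L,2L]^{d}$. Each flight therefore contains an independent Poisson stream of jumps, of rate $\gamma:=c/L$, which land uniformly on the torus. Let $\zeta$ be the time of the first of these. From any starting point $x$,
\begin{align*}
\P_{x}(\tau>t)\le\E[e^{-\lambda(t-\zeta)}]=\frac{e^{-\lambda t}}{1-\lambda/\gamma}.
\end{align*}
Since $N\lambda/\gamma\to0$, the extreme FHT of the $N$ flights from the nest satisfies $\E[T_{N}]\le(1+o(1))/(N\lambda)$.

It remains to pass to unit speed. We have $\cT_{N}\le\max_{i}\mathcal{D}_{i}(T_{N})$, where $\mathcal{D}_{i}$ is the distance traveled by flight $i$. Since $e^{x}-1\le x+x^{2}$ on $[0,1]$ and $\int\ell^{2}\nu(\dd\ell)\le\bar\ell$, we have $\int(e^{\ell/\bar\ell}-1)\,\nu(\dd\ell)\le(v+1)/\bar\ell$. Hence
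\begin{align*}
\sum_{i=1}^{N}\exp\Big(\frac{\mathcal{D}_{i}(t)-(v+1)t}{\bar\ell}\Big)
\end{align*}
is a nonnegative supermartingale which starts at $N$. Optional stopping at $T_{N}$ and Jensen's inequality give
\begin{align*}
\E[\cT_{N}]\le(v+1)\E[T_{N}]+\bar\ell\ln N.
\end{align*}
Since $Na^{d-1}L^{-d}\bar\ell\ln N=o(\ln R)$, we conclude that
\begin{align*}
\frac{Na^{d-1}}{L^{d}}\E[\cT_{N}]\le I(\beta)\big(\ln R+\eps\ln(L/R)\big)+o(\ln R).
\end{align*}
Letting $\eps\to0$ and $I(\beta)\to1/\Cap(V)$ proves \eqref{walkeq}. If $\ln L\sim\ln R$, then the same conclusion holds with $\eps=1$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
By Wald's identity, $\E[\cT_{1}]=v\,\E[\tau]$. If $p$ has infinite mean, then the first step alone gives $\E[\cT_{1}]=\infty$.

For the lower bound, let $\Gamma$ be the segment from $(0,0)$ to $(L/2,0)$. The function
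\begin{align*}
f(x):=\max\big\{0,\ \ln\big((L/\pi)|\sin(\pi x_{2}/L)|\big)\big\}
\end{align*}
vanishes on the target. We use the series $\ln|2\sin(\pi x_{2}/L)|=-\sum_{k\ge1}k^{-1}\cos(2\pi kx_{2}/L)$. It shows that $\int f\ge\ln(L/2\pi)$. Since taking the positive part does not increase differences, it also shows that for $y\in\R^{2}$,
\begin{align*}
\frac12\|f(\cdot+y)-f\|_{2}^{2}\le\frac12\sum_{k\ge1}\frac{1-\cos(2\pi ky_{2}/L)}{k^{2}}\le\frac{\pi^{2}|y_{2}|}{2L}.
\end{align*}
Averaging over steps gives $\cE_{\nu}(f)\le\pi v/L$. By \eqref{dp}, $\E[\cT_{1}]\ge\pi^{-1}L\ln^{2}(L/2\pi)$ for every $p$, which is the lower bound.

For the upper bound, let $\nu(\dd\ell)=\ell^{-2}\dd\ell$ on $[1,L/2]$. Then $v\le\ln L$, and \eqref{psilow} holds by the same argument as before. Let $x_{0}$ be an endpoint of a diameter of $\Gamma$, and let $n:=\lfloor D\rfloor+1$. Since $\Gamma$ is connected, it contains points $x_{i}$ with $|x_{i}-x_{0}|=i$ for $0\le i<n$. We have $|i-i'|\le|x_{i}-x_{i'}|\le L/2$, so these Euclidean distances equal the distances on the torus. Let $\beta$ be the average of the uniform densities on the open unit disks centered at the $x_{i}$. The disks have bounded overlap, so Parseval's identity gives
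\begin{align}\label{high}
\sum_{k}|\hat\beta(\xi_{k})|^{2}\le CL^{2}/D.
\end{align}
Also $|\hat\beta(\xi)|\le|n^{-1}\sum_{i}e^{-\mathrm{i}\xi\cdot x_{i}}|$. For $1\le s\le L$, the heat kernel of $e^{s^{2}\Delta}$ on the torus is at most $Cs^{-2}e^{-b^{2}/(8s^{2})}$ at distance $b$. Therefore
\begin{align}\label{low}
\sum_{|\xi_{k}|\le1/s}|\hat\beta(\xi_{k})|^{2}
\le e\sum_{k}e^{-s^{2}|\xi_{k}|^{2}}\Big|\frac1n\sum_{i}e^{-\mathrm{i}\xi_{k}\cdot x_{i}}\Big|^{2}
\le\frac{CL^{2}}{n^{2}s^{2}}\sum_{i,i'}e^{-\frac{(i-i')^{2}}{8s^{2}}}\le\frac{CL^{2}}{sD}.
\end{align}
By \eqref{psilow} and \eqref{high}, the frequencies $|\xi_{k}|>1$ contribute at most $CL^{2}/D$ to the sum $G$ in Lemma~\ref{thomson}. By \eqref{psilow} and \eqref{low}, so does each shell $1/(2s)<|\xi_{k}|\le1/s$ with $s=1,2,4,\dots$. Only $O(\ln L)$ of these shells are nonempty. Hence $\E[\cT_{1}]\le vG\le CL^{2}\ln^{2}L/D$.
\end{proof}

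\begin{thebibliography}{99}

\bibitem{viswanathan1999}
G.~M. Viswanathan, S.~V. Buldyrev, S.~Havlin, M.~G.~E. da~Luz, E.~P. Raposo, and H.~E. Stanley.
Optimizing the success of random searches. {\em Nature}, 401:911--914, 1999.

\bibitem{levernier2020}
N.~Levernier, J.~Textor, O.~B\'enichou, and R.~Voituriez.
Inverse square L\'evy walks are not optimal search strategies for $d\ge2$. {\em Phys. Rev. Lett.}, 124:080601, 2020.

\bibitem{buldyrev2021}
S.~V. Buldyrev et al.
Comment on ``Inverse square L\'evy walks are not optimal search strategies for $d\ge2$''. {\em Phys. Rev. Lett.}, 126:048901, 2021.

\bibitem{carames2022}
L.~G.~P. Caram\^es et al.
L\'evy walkers inside spherical shells with absorbing boundaries: Towards settling the optimal L\'evy walk strategy for random searches. {\em Phys. Rev. E}, 106:054147, 2022.

\bibitem{benichou2011}
O.~B\'enichou, C.~Loverdo, M.~Moreau, and R.~Voituriez.
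Intermittent search strategies. {\em Rev. Mod. Phys.}, 83:81, 2011.

\bibitem{lomholt2008}
M.~A. Lomholt, T.~Koren, R.~Metzler, and J.~Klafter.
L\'evy strategies in intermittent search processes are advantageous. {\em Proc. Natl. Acad. Sci. USA}, 105:11055, 2008.

\bibitem{guinard2021}
B.~Guinard and A.~Korman.
Intermittent inverse-square L\'evy walks are optimal for finding targets of all sizes. {\em Science Advances}, 7, 2021. arXiv:2003.13041.

\bibitem{stromieri2026}
M.~Stromieri, E.~Natale, and A.~Korman.
Intermittent Cauchy walks enable optimal 3D search across target shapes and sizes. arXiv:2603.10655, 2026.

\bibitem{lawley2021}
S.~D. Lawley.
Extreme statistics of superdiffusive L\'evy flights and every other L\'evy subordinate Brownian motion. arXiv:2103.07851, 2021.

\bibitem{clementi2021}
A.~Clementi, F.~d'Amore, G.~Giakkoupis, and E.~Natale.
Search via parallel L\'evy walks on $\mathbb{Z}^{2}$. In {\em Proc. ACM PODC}, 2021. arXiv:2004.01562.

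\bibitem{aldous}
D.~Aldous and J.~A. Fill.
{\em Reversible Markov Chains and Random Walks on Graphs}, Chapter 3. Unfinished monograph, 2002.

\bibitem{huang2020}
L.-J. Huang, K.-Y. Kim, Y.-H. Mao, and T.~Wang.
Variational formulas for the exit time of Hunt processes generated by semi-Dirichlet forms. arXiv:2011.04334, 2020.

\bibitem{lehmann2005}
E.~L. Lehmann and J.~P. Romano.
{\em Testing Statistical Hypotheses}. Springer, third edition, 2005.

\bibitem{kleinberg2000}
J.~Kleinberg.
Navigation in a small world. {\em Nature}, 406:845, 2000.

\bibitem{dietzfelbinger2010}
M.~Dietzfelbinger, J.~E. Rowe, I.~Wegener, and P.~Woelfel.
Tight bounds for blind search on the integers and the reals. {\em Combin. Probab. Comput.}, 19:711--728, 2010.

\bibitem{gomez2023}
D.~Gomez and S.~D. Lawley.
First hitting time of a one-dimensional L\'evy flight to small targets. arXiv:2307.06274, 2023.

\bibitem{landkof1972}
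N.~S. Landkof.
{\em Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{simon1978}
B.~Simon.
A canonical decomposition for quadratic forms with applications to monotone convergence theorems. {\em J. Funct. Anal.}, 28:377--385, 1978.

\bibitem{fgku2021}
A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk, and G.~Uhlmann.
Fractional anisotropic Calder\'on problem on closed Riemannian manifolds. arXiv:2112.03480, 2021.

\bibitem{rudin1991}
W.~Rudin.
{\em Functional Analysis}. McGraw-Hill, second edition, 1991.

\end{thebibliography}

\end{document}
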